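\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\N}{\mathbf{N}}

\begin{document}

\begin{abstract}
Write $B_t(n)$ for the number of ways to split $\{1,\ldots,t\}$ into at most $n$ parts, and $B'_t(n)$ for the number of ways that separate all cyclically adjacent elements. Britnell and Wildon used characters and the Solomon descent algebra to show that these numbers count both sequences of random-to-top shuffles and sequences of box moves on Young diagrams. We prove their theorem directly from the definitions, by checking that all three families satisfy the same two binomial recurrences. The same argument proves the analogues in Types B and D. We also construct a bijection from set partitions to sequences of moves that explains both interpretations at once, for all $t$ and $n$.
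\end{abstract}

\title[Bell numbers and two recurrences]{Bell numbers, random-to-top shuffles and partition moves: a proof by two recurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Given $t$, $n \in \N_0$, write $[t] = \{1,\ldots,t\}$ and let $B_t(n)$ count the set partitions of $[t]$ having no more than $n$ parts. Arrange $[t]$ on a circle, so that the \emph{predecessor} of $i$ is $i-1$ if $i > 1$, and the predecessor of $1$ is $t$. Let $B'_t(n)$ count those of these set partitions in which no element shares a part with its predecessor. In particular $B'_1(n) = 0$.

Britnell and Wildon \cite{BW} interpreted both numbers in terms of shuffles and in terms of Young diagrams. Their proof combines a bijection, the Branching Rule for the symmetric group, and the isometric homomorphism from the descent algebra to the ring of class functions. The purpose of this note is to give a simpler proof, which takes about a page and quotes no other result. We first recall their definitions.

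\begin{definition}
The \emph{random-to-top shuffles} of a deck of $n$ cards are the cycles $\sigma_m = (1,2,\ldots,m)$ for $1 \le m \le n$, acting on positions. Thus $\sigma_m$ \emph{lifts} the $m$th card to the top and keeps the other cards in order. Let $S_t(n)$ count the sequences of $t$ such shuffles that restore the deck, that is, have product the identity. Let $S'_t(n)$ count those in which $\sigma_1$ does not occur.
\end{definition}

We specify a sequence of shuffles by listing the cards that it lifts. We identify partitions with their Young diagrams, and allow a box to be added or removed only when the result is again a Young diagram.

\begin{definition}
A \emph{move} removes a box from a partition and then adds a box. It is \emph{exceptional} if it removes the lowest removable box and puts it back. Let $M_t(n)$ count the sequences of $t$ moves leading from the one-row partition $(n)$ to itself. Let $M'_t(n)$ count those with no exceptional move.
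\end{definition}

Here $(0)$ is the empty partition, and moves that remove different boxes are distinct even when they have the same result. The following is Theorem~1.1 of \cite{BW}.

\begin{theorem}[Britnell and Wildon]\label{thm:main}
If $t$, $n \in \N_0$ then
\[ B_t(n) = S_t(n) = M_t(n) \quad\text{and}\quad B'_t(n) = S'_t(n) = M'_t(n). \]
\end{theorem}

The whole proof is in \S\ref{sec:proof}. The classical recurrence for the Bell numbers comes from deleting one part of a set partition. We obtain the same recurrence by deleting one card from the deck, and by deleting the first removal and the last addition from a sequence of moves. A second recurrence, obtained by deleting the steps forbidden in the primed numbers, then determines those numbers.

In \S\ref{sec:BD} we apply this argument in Types B and D. In \S\ref{sec:earlier} we compare it with earlier proofs, the closest being the operator proof of $B_t(n) = M_t(n)$ given by Wu and Yan \cite{WY} using results of Stanley \cite{Stanley}. We end with a bijection that covers the primed numbers as well as the unprimed.

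\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $X$ stand for any one of $B$, $S$ and $M$. By the definitions,
\begin{equation}\label{eq:initial}
X_0(n) = X'_0(n) = 1 \text{ for $n \ge 0$}, \qquad X_t(0) = X'_t(0) = 0 \text{ for $t \ge 1$}.
\end{equation}

We need one standard fact about Young diagrams. A \emph{dual move} adds a box and then removes a box. It is \emph{trivial} if both boxes are in the first row. Every partition admits exactly one trivial dual move, and is unchanged by it.

\begin{lemma}\label{lemma:dual}
If $\mu$ and $\nu$ are partitions of the same size, then the non-trivial dual moves from $\mu$ to $\nu$ are in bijection with the moves from $\mu$ to $\nu$.
\end{lemma}

\begin{proof}
If $\mu \ne \nu$ then a dual move must pass through the Young diagram $\mu \cup \nu$, and a move through the Young diagram $\mu \cap \nu$. Each exists if and only if exactly one box of $\mu$ lies outside $\nu$. If $\mu = \nu$ then, for $i \ge 1$, match the dual move in row $i+1$ with the move in row $i$. Each exists if and only if $\mu_i > \mu_{i+1}$.
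\end{proof}

In the next two proofs we attach a subset $J$ of $[t]$ to each object counted on the left-hand side, and count the objects having a given $J$ of size $s$.

\begin{lemma}\label{lemma:Bell}
If $t$, $n \in \N_0$ then $X_{t+1}(n+1) = \sum_{s=0}^t \binom{t}{s} X_s(n)$.
\end{lemma}

\begin{proof}
\emph{Set partitions.} Let $J$ be the complement of the part containing $t+1$. The other parts form an arbitrary set partition of $J$ into at most $n$ parts.

\emph{Shuffles.} Call the card that starts on top the \emph{ace}. A sequence of $t+1$ shuffles restores the deck if and only if the last shuffle lifts the ace and the first $t$ restore the relative order of the other $n$ cards. Lifting the ace leaves this relative order unchanged, and lifting another card acts on it as a random-to-top shuffle. So if $J$ is the set of times when a card other than the ace is lifted, these lifts may be chosen in $S_s(n)$ ways.

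\emph{Moves.} Regroup a sequence of $t+1$ moves from $(n+1)$ to $(n+1)$ as
\[ \text{remove},\ (\text{add, remove}),\ \ldots,\ (\text{add, remove}),\ \text{add}. \]
The first and last steps are forced, and between them is an arbitrary sequence of $t$ dual moves from $(n)$ to $(n)$. Let $J$ be the set of positions of the non-trivial dual moves. The trivial ones change nothing, so by Lemma~\ref{lemma:dual} the non-trivial ones may be chosen in $M_s(n)$ ways.
\end{proof}

Say that $i \in [t]$ is \emph{idle} if, in the three cases respectively, $i$ shares a part with its predecessor, the $i$th shuffle is $\sigma_1$, or the $i$th move is exceptional. Thus $X'_t(n)$ counts the objects for which no $i$ is idle.

\begin{lemma}\label{lemma:idle}
If $t \in \N_0$ and $n \in \N$ then $X_t(n) = \sum_{s=0}^t \binom{t}{s} X'_s(n)$.
\end{lemma}

\begin{proof}
Let $J$ be the set of non-idle elements of $[t]$.

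\emph{Shuffles and moves.} Each non-empty deck or partition admits exactly one idle step, and is unchanged by it. So the steps at the times in $J$ may be chosen in $X'_s(n)$ ways.

\emph{Set partitions.} If $J$ is empty then all of $[t]$ lies in one part, giving $1 = B'_0(n)$ set partition. Otherwise cut the circle into $s$ arcs, one starting at each element of $J$. The non-idle set is $J$ if and only if each arc lies within one part and no arc shares a part with the arc before it. There are $B'_s(n)$ ways to group the arcs in this manner.
\end{proof}

By induction on $n$, the values~\eqref{eq:initial} and Lemma~\ref{lemma:Bell} determine $X_t(n)$, which is therefore the same for $X = B$, $S$ and $M$. By induction on $t$, the values~\eqref{eq:initial} and Lemma~\ref{lemma:idle} then determine $X'_t(n)$, since this term has coefficient $1$ in the sum. This proves Theorem~\ref{thm:main}.\hfill$\qed$

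\section{Shuffles that flip cards: Types B and D}\label{sec:BD}

The argument of \S\ref{sec:proof} also proves Theorems~4.1 and~5.1 of \cite{BW}, with no need for root systems. Lemma~\ref{lemma:Bell} is replaced by
\begin{equation}\label{eq:two}
X_{t+1}(n+1) = \sum_{s=0}^t \binom{t}{s} 2^{t-s} X_s(n).
\end{equation}

\subsection{Type B}
Let $B^\dagger_t(n)$ count the set partitions of $[t]$ into at most $n$ parts, with evenly many elements of each part \emph{marked}. An \emph{oriented shuffle} lifts a card and either flips it or does not. Let $S^\dagger_t(n)$ count the sequences of $t$ oriented shuffles that restore the order and the orientations of $n$ cards. A \emph{double-move} on an ordered pair of partitions removes a box from either one and then adds a box to either one. Let $M^\dagger_t(n)$ count the sequences of $t$ double-moves from $((n),\varnothing)$ to itself.

An element of a marked set partition is idle if it is unmarked and shares a part with its predecessor. The idle shuffle is the identity. The idle double-move removes and replaces the lowest removable box of the first non-empty partition in the pair. As before, a prime indicates that nothing is idle.

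\begin{theorem}[Britnell and Wildon]\label{thm:B}
If $t$, $n \in \N_0$ then $B^\dagger_t(n) = S^\dagger_t(n) = M^\dagger_t(n)$ and $B^{\dagger\prime}_t(n) = S^{\dagger\prime}_t(n) = M^{\dagger\prime}_t(n)$.
\end{theorem}

\begin{proof}
Follow the proof of Lemma~\ref{lemma:Bell}. The $t-s$ other elements in the part containing $t+1$ may be marked freely, and parity then decides whether $t+1$ is marked. The first $t-s$ lifts of the ace may flip it freely, and the last lift is then forced. Steps in different diagrams commute, so Lemma~\ref{lemma:dual} holds for pairs, but each pair now admits two trivial dual moves, one in each diagram. In each case we gain a factor $2^{t-s}$, which gives~\eqref{eq:two}.

The initial values~\eqref{eq:initial} still hold. So does Lemma~\ref{lemma:idle}: in its proof only the first element of an arc can be marked, and we give this mark to the arc. The two inductions now apply as before.
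\end{proof}

\subsection{Type D}
A \emph{cheating shuffle} is an oriented shuffle followed, if the lifted card was flipped, by a flip of the card now at the bottom. Let $S^\ddagger_t(n)$ count the sequences of $t$ cheating shuffles that restore a deck of $n$ cards. Let $M^\ddagger_t(n)$ count the sequences of $t$ double-moves from $((n),\varnothing)$ to one of $((n),\varnothing)$ and $(\varnothing,(n))$. Primes again exclude idle steps.

\begin{theorem}[Britnell and Wildon]\label{thm:D}
If $t \in \N_0$ and $n \ge 2$ then $S^\ddagger_t(n) = M^\ddagger_t(n)$ and $S^{\ddagger\prime}_t(n) = M^{\ddagger\prime}_t(n)$.
\end{theorem}

\begin{proof}
Hide the orientation of whichever card is at the bottom of the deck. For $n \ge 1$ let $R_t(n)$ count the sequences of $t$ oriented shuffles that restore everything still visible. If $n \ge 2$ then a shuffle of either kind is specified by a card and the orientation with which it is placed on top, and the two kinds have the same visible effect. A cheating shuffle makes an even number of flips, so a sequence of them that restores everything visible restores the hidden orientation too. Hence $S^\ddagger_t(n) = R_t(n)$ for $n \ge 2$.

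For $n \ge 1$ the proof of Theorem~\ref{thm:B} shows that $R$ and $M^\ddagger$ satisfy~\eqref{eq:two}. Indeed, the ace does not finish at the bottom of the $n+1$ cards, so its final orientation is prescribed. The dual moves finish at one of the distinct pairs $((n),\varnothing)$ and $(\varnothing,(n))$, and this pair determines the last addition. Since $R_0(n) = M^\ddagger_0(n) = 1$ and $R_t(1) = M^\ddagger_t(1) = 2^t$, we get $R_t(n) = M^\ddagger_t(n)$ for all $n \ge 1$. Finally, the proof of Lemma~\ref{lemma:idle} applies unchanged to $S^\ddagger$ and $M^\ddagger$, and gives the primed equality.
\end{proof}

\section{Earlier work on walks in Young's lattice, and a bijection that preserves idle elements}\label{sec:earlier}

\subsection{Earlier proofs}
Sequences of moves are also known as vacillating tableaux, and the equality $B_t(n) = M_t(n)$ goes back to Martin and Rollet \cite{MR}. It can be deduced from the Branching Rule by counting the orbits of the symmetric group on $[n]^t$. Bijections valid for all $t$ and $n$ were given by Benkart, Halverson and Harman \cite{BHH}, using tableau insertion, and by Krattenthaler \cite{Kratt}, using growth diagrams.

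The shortest earlier proof of this equality that we know is in \cite[\S 2.3]{WY}. It uses the linear operators $U$ and $D$ that add and remove a box. From $DU - UD = I$ one derives the normal ordering formula
\[ (UD)^t = \sum_k \genfrac{\{}{\}}{0pt}{}{t}{k} U^k D^k \]
of \cite[Proposition~4.9]{Stanley}, whose coefficients are the Stirling numbers of the second kind, and then one applies each term to $(n)$. To reach Theorem~\ref{thm:main} by this route one still needs an argument for shuffles, such as the bijection in \cite[Lemma~2.1]{BW}, and an argument for the primed numbers.

Our proof rests on the same local fact. Lemma~\ref{lemma:dual} is the relation $DU - UD = I$, and the matching in its proof is Fomin's local rule for the Robinson--Schensted correspondence \cite{Fomin}. The saving is that each addition is exchanged only with the removal next to it, after which we have the original problem for a smaller $n$. So the normal ordering formula and its proof are not needed. The bijection with shuffles is not needed either, because the same induction handles them.

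The other ingredients also have precedents. Comparing $UD$ on one rank with $DU$ on the rank below is how Stanley finds the eigenvalues of $UD$ in \cite{Stanley}. A character-theoretic form of this step is used in \cite[Lemma~6.1]{BW}, as an application of Theorem~\ref{thm:main}. Following the relative order of a subset of the cards is a standard device for the random-to-top shuffle. The case $X = M$ of Lemma~\ref{lemma:idle} appears, in terms of characters, in \cite[\S 2]{BHH}. What we add is the observation that the Bell recurrence can be read off from all three definitions, and that with Lemma~\ref{lemma:idle} it gives the whole theorem.

\subsection{An explicit bijection}
Britnell and Wildon ask in \cite[\S 7]{BW} for a bijective proof of Theorem~\ref{thm:main}, noting that work of Goupil and Chauve \cite{GC} gives one for the primed numbers when $t \le n$. Iterating Lemma~\ref{lemma:Bell} gives bijections for the unprimed numbers, but the resulting map from set partitions to sequences of moves need not preserve idle elements. The next proposition remedies this. Together with \cite[Lemma~2.1]{BW}, it makes every equality in Theorem~\ref{thm:main} bijective. We write $\mathcal{X}_t(n)$ and $\mathcal{X}'_t(n)$ for the sets counted by $X_t(n)$ and $X'_t(n)$.

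\begin{proposition}
For $t \in \N_0$ and $n \in \N$ there is an explicit bijection $\mathcal{B}_t(n) \to \mathcal{M}_t(n)$ that preserves the set of idle elements.
\end{proposition}

\begin{proof}
If $t = 0$ or $n = 1$ then each set has one member, for which all of $[t]$ is idle. Let $t$, $n \ge 1$. Given $\omega \in \mathcal{X}_t(n)$, let $p$ be its greatest non-idle element, or let $p = 1$ if there is none. Call $\omega$ \emph{odd} if $t-p$ is odd. For $X = B$ and $X = M$ we shall give a bijection from the odd members of $\mathcal{X}_t(n)$ to $\mathcal{X}'_t(n+1)$. This suffices, by induction on $n$. The bijections for $n$ preserve oddness, so they give bijections $\mathcal{B}'_s(n+1) \to \mathcal{M}'_s(n+1)$ for all $s$. The proof of Lemma~\ref{lemma:idle} extends these to the required bijections for $n+1$.

\emph{Set partitions.} We use a known device; compare \cite[Chapter~1, Exercise~108]{EC1}. Split $1,\ldots,t$ into maximal intervals each lying within one part. The last interval is $\{p,\ldots,t\}$. Transfer the second, fourth, \ldots\ elements of every interval to a single new part. If $\omega$ is odd then this part contains $t$ but not $1$, and the result lies in $\mathcal{B}'_t(n+1)$. The inverse takes each $i$ in the part containing $t$ and returns it to the part containing $i-1$.

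\emph{Moves.} Fix partitions $\lambda$ of $n+1$ and $\nu$ of $n$, and consider the paths $\lambda \supset \mu \subset \kappa \supset \nu$ in which each step changes one box. If $\lambda \supset \nu$ then exactly one path $E$ begins with an exceptional move, and exactly one path $F$, possibly equal to $E$, ends with a trivial dual move. Otherwise there are no paths of either kind. Interchange $E$ and $F$, if they exist, and fix all other paths. By Lemma~\ref{lemma:dual}, this turns a removal followed by a move into a non-exceptional move followed by a removal, bijectively and with the same endpoints.

Now put the removal $(n+1) \supset (n)$ in front of $\omega \in \mathcal{M}_t(n)$, and use this rule to pass it through the $t$ moves in turn. We obtain a bijection from $\mathcal{M}_t(n)$ to the sequences of $t$ non-exceptional moves
\[ (n+1) = \lambda^{(0)} \to \lambda^{(1)} \to \cdots \to \lambda^{(t)} \]
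such that $\lambda^{(t)} \supset (n)$. It remains to show that $\lambda^{(t)} = (n+1)$ if and only if $\omega$ is odd.

Let $i \ge p$. The $i$th move of $\omega$ ends at $\nu = (n)$, so $\lambda^{(i)}$ is $(n+1)$ or $(n,1)$. It is $(n+1)$ exactly when the $i$th use of the rule has output $F$, and so input $E$. If $\lambda^{(i-1)} = (n+1)$ then $E = F$ is not an input. If $\lambda^{(i-1)} = (n,1)$ then $E$ is $(n,1) \supset (n) \subset (n,1) \supset (n)$, whose dual move corresponds to the exceptional move on $(n)$. For any other $\lambda^{(i-1)}$ there is no $E$. Thus $\lambda^{(i)} = (n+1)$ if and only if $\lambda^{(i-1)} = (n,1)$ and $i$ is idle for $\omega$. Hence $\lambda^{(p)} = (n,1)$, and the later partitions alternate between $(n+1)$ and $(n,1)$, as required.
\end{proof}

\end{document}
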